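\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\lan{\langle}
\def\ran{\rangle}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Growth with paralyzing obstacles: \\ a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the growth model of van den Berg, Peres, Sidoravicius and Vares, the vertices of a
graph are initially green, white or red. Green clusters spread over white vertices and
merge with each other, until contact with a red vertex turns them red and halts them.
These authors showed that, when white vertices are rare enough, the process exists on
every infinite graph of bounded degree and its clusters have exponential tails. We give
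a short, self-contained proof of their theorem. The main ingredient is a static
condition under which a finite set of vertices cannot be influenced from outside. A set
satisfying it is found by running stopped invasions one after another, and its size is
controlled by a random walk with bounded i.i.d.\ steps. The argument works under a
weaker hypothesis than the original one, namely $(D-1)p_w<p_r$, where $D$ is the maximal
degree and $p_w$, $p_r$ are the initial densities of white and red.
\end{abstract}

\noindent {\it 2020 MSC:} primary 60K35, secondary 60K37, 82B43.

\noindent {\it Key words and phrases:} Growth process, paralyzing obstacles,
invasion percolation, autonomous set.

\section{Introduction}

\subsection{Description of the model and earlier work}

The following process was introduced by van den Berg, Peres, Sidoravicius and Vares
\cite{BPSV}. Let $G=(V,E)$ be a graph. At time $0$ all edges are closed, and the
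vertices receive independent colours: green, white or red, with probabilities $p_g$,
$p_w$ and $p_r$. A {\it green cluster} is a connected component of the graph formed by
the green vertices and the open edges between them. Red clusters are defined in the same
way. A closed edge opens at rate $1$ as long as at least one of its end-vertices is
green, and then stays open. The effect of the opening depends on the colour of the other
end-vertex:
\begin{itemize}
\item if it is white, it turns green;
\item if it is green, no colour changes;
\item if it is red, the whole green cluster of the green end-vertex turns red.
\end{itemize}

On a finite graph these rules describe a Markov chain with finitely many states. On an
infinite graph it is not obvious that they describe anything, since a single opening can
recolour arbitrarily distant vertices. The same difficulty occurs for frozen percolation
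\cite{A} and for forest fires \cite{D}. The main theorem of \cite{BPSV} overcomes it when
$p_w$ is small compared with $p_r$, by placing each vertex in a finite region whose
evolution does not depend on the rest of the graph.

For $p_w=0$ that region is obtained in \cite{BPSV} from invasion percolation \cite{WW},
stopped at the first red vertex. For $p_w>0$ it is the output of a much more elaborate
algorithm, which simulates the dynamics. It maintains interacting families of active and
paralyzing trees, and computes and adjusts tentative opening times. Its correctness
rests on an induction which is given in outline (\cite{BPSV}, Subsection 3.2). We are not
aware of any other proof in the literature.

Our point is that the dynamics need not be simulated. To isolate a set it is enough to
know that each edge leaving it has a red inner end-vertex before it can open, and this
can be certified by a single path. Such paths are supplied by an invasion that treats
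white vertices as dead ends. They remain valid whatever happens elsewhere, so different
invasions may be run separately and may overlap. No opening time is ever computed, and
the case $p_w=0$ needs no separate treatment.

Several ideas are taken from \cite{BPSV}: autonomous regions, stopping an invasion at a
red vertex, starting further invasions next to white vertices, and proving termination by
a negative drift. The passage from the size of the autonomous regions to parts (c) and (d)
of the theorem also follows that paper. It uses mass transport (see \cite{LyP}) and a
block argument in the manner of Kesten \cite{K}. We prove everything that we use.

In the rest of this section we state the theorem and fix the meaning of `well-defined'.
Section 2 contains two deterministic lemmas. In Section 3 we construct the autonomous
sets and prove the theorem.

\subsection{Statement of the main result}

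From now on $G$ is infinite and connected, with maximal degree $D<\infty$ and graph
distance $\dist$. We write $V_g$, $V_w$ and $V_r$ for the sets of {\it initially} green,
white and red vertices. Let $C_g(v,t)$ be the vertex set of the green cluster of $v$ at
time $t$ (empty if $v$ is not green then), and let $C_g(v)=\bigcup_{t\ge0}C_g(v,t)$.
For $w\in V_r$, let $K(w)$ be the set of all vertices that eventually belong to the red
cluster of $w$. For $w\notin V_r$ put $K(w)=\emptyset$. A random variable $X$ has an
{\it exponential tail} if $P(X\ge n)\le Ce^{-cn}$ for some $C,c>0$ and all $n$. In
particular it is then a.s.\ finite.

\begin{thm}\label{main}
Assume that
\begin{equation}\label{key}
(D-1)\,p_w<p_r .
\end{equation}
\begin{itemize}
\item[(a)] The process on $G$ is well-defined. Almost surely, at all times, every red
cluster contains exactly one vertex of $V_r$.
\item[(b)] Almost surely every $v\in V_g$ eventually turns red. The size $|C_g(v)|$ of
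its green cluster just before that moment has an exponential tail, uniformly in $v$.
\item[(c)] If $G$ is a Cayley graph, the diameter of $K(w)$ has an exponential tail.
In particular $K(w)$ is a.s.\ finite.
\item[(d)] If $G=\Z^d$, then $|K(w)|$ has an exponential tail.
\end{itemize}
\end{thm}

\noindent{\bf Remarks:} \\
(i) This contains Theorem 1.1 of \cite{BPSV}. The hypothesis there is
$(D-1)\xi(p_w)<p_r$, where $\xi(p)$ is the supremum over $v$ of the mean size of the
occupied cluster of $v$ in site percolation with parameter $p$. Since $\xi(p)\ge p+p^2$,
condition \eqref{key} is weaker. Parts (c) and (d) are stated there for the set of green
vertices that become red due to $w$, which is a subset of $K(w)$. Conditioning on the
initial colour of $v$ or $w$ affects only the constant $C$. \\
(ii) The authors of \cite{BPSV} expect that $p_r>0$ suffices for existence and for the
exponential tail in (b). We do not prove this, nor do we revisit their results on planar
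invasion percolation.

\subsection{Passage times and autonomous sets}\label{times}

As in \cite{BPSV}, let $\tau(e)$, $e\in E$, be independent exponential variables of mean
$1$, independent of the colours. Give each edge $e$ a clock which runs exactly when $e$
has a green end-vertex, and open $e$ when its clock shows $\tau(e)$. This realizes the
processes on all finite subgraphs of $G$ on one probability space, with right-continuous
trajectories. There are countably many such subgraphs. After discarding a null set we may
therefore assume that the $\tau$-values are positive and distinct, and that in no finite
subgraph two edges open simultaneously.

The process on a finite graph has the following properties.
\begin{itemize}
\item[(P1)] An edge $e$ is closed before time $\tau(e)$. If $\tau(e)\le s$ and some
end-vertex of $e$ is green throughout $[0,s]$, then $e$ is open at time $s$.
\item[(P2)] The end-vertices of an open edge are both green or both red.
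\item[(P3)] Each red cluster contains exactly one vertex of $V_r$.
\end{itemize}
Property (P1) is immediate. Properties (P2) and (P3) hold at time $0$ and are preserved
by each opening, since an opening either stays within a green cluster or attaches a green
cluster to one white vertex, one green cluster or one red cluster.

Let $G[A]$ denote the subgraph induced by $A\subset V$. We call a finite set $A$
{\it autonomous} if, for every finite subgraph $H$ of $G$ containing $G[A]$, the process
on $H$ restricted to $G[A]$ coincides at all times with the process on $G[A]$. Suppose
that every finite set of vertices lies in an autonomous set. Then, as $H$ increases to
$G$, the entire trajectory of each vertex and edge is eventually independent of $H$, and
the limit does not depend on how $H$ increases. This limit is {\it the process on $G$}.
As in \cite{BPSV}, part (a) asserts that this construction succeeds almost surely. We
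will also check that the limit obeys the rules of the model.

\section{Two deterministic lemmas}

In this section the initial colours and the $\tau$-values are fixed.

\subsection{Sealed sets are autonomous}

An {\it exit} of a set $A\subset V$ is an edge $e=\lan u,z\ran$ with $u\in A$ and
$z\notin A$. We call $u$ its inner end. A {\it guard} for $e$ in $A$ is a path
$u=u_0,u_1,\dots,u_k$ in $A$, with $k\ge0$, such that
$$
u_0,\dots,u_{k-1}\in V_g,\qquad u_k\in V_r,\qquad
\tau(\lan u_i,u_{i+1}\ran)<\tau(e)\quad (0\le i<k).
$$
Thus an exit whose inner end is in $V_r$ has a guard of length $0$, and an exit whose
inner end is in $V_w$ has no guard. A finite set $A$ is {\it sealed} if each of its exits
has a guard in $A$. Clearly a finite union of sealed sets is sealed.

\begin{lem}\label{sealed}
A sealed set $A$ is autonomous. Moreover, in the process on any finite subgraph $H$
containing $G[A]$, every green cluster that meets $A$ is contained in $A$.
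\end{lem}

\begin{proof}
Let $e$ be an exit with guard $u_0,\dots,u_k$, and let $s<\tau(e)$ be the largest
$\tau$-value on the guard ($s=0$ if $k=0$). We claim that, in the process on $H$, the
whole guard is red at time $s$. If not, then since $u_k$ is red there is an $i$ such that
$u_{i+1}$ is red at time $s$ and $u_i$ is not. Then $u_i$ has been green throughout
$[0,s]$, so $\lan u_i,u_{i+1}\ran$ is open at time $s$ by (P1). This contradicts (P2).

Hence the inner end of every exit is red strictly before that exit can open. In
particular no green cluster meets both $A$ and its complement. It follows that the opening
of an exit, or of an edge with both end-vertices outside $A$, changes no colour in $A$.
The clocks of the edges of $G[A]$ are governed by the colours in $A$, and the green
clusters affected by their opening lie in $G[A]$. So the restriction of the process to
$G[A]$ follows the rules for the finite graph $G[A]$, and these rules determine its
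trajectory.
\end{proof}

\subsection{A stopped invasion}

The {\it invasion from $v$} is the following sequence $v_0,v_1,\dots$ of distinct
vertices, with $v_0=v$. Given $v_0,\dots,v_i$, call an edge {\it available} if it is an
exit of $\{v_0,\dots,v_i\}$ whose inner end is in $V_g$. If $v_i\in V_r$, or if no edge is
available, the invasion stops. Otherwise let $e_{i+1}$ be the available edge with the
least $\tau$-value, and let $v_{i+1}$ be its outer end.

The chosen edges form a tree rooted at $v$, in which only vertices of $V_g$ have children.
Note that {\it an invasion contains at most one vertex of $V_r$}. The next lemma is a form
of the familiar `ponds and outlets' property of invasion percolation (see \cite{StN}).

\begin{lem}\label{invasion}
Suppose that an invasion stops, with vertex set $T=\{v_0,\dots,v_n\}$. Then every exit of
$T$ whose inner end is not in $V_w$ has a guard in $T$.
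\end{lem}

\begin{proof}
Let $e$ be an exit with inner end $v_k$. We may assume that $v_k\in V_g$. From step $k$
on, $e$ is available but is never chosen. Therefore $v_n\in V_r$, and $\tau(e_i)<\tau(e)$
for all $i>k$. Let $j$ be the largest index with $\tau(e_j)>\tau(e)$, or $j=0$ if there is
none. Then $j\le k$.

No edge $e_i$ with $i>j$ has an end-vertex among $v_0,\dots,v_{j-1}$. Indeed, such an edge
would have been available when $e_j$ was chosen, giving $\tau(e_i)>\tau(e_j)>\tau(e)$,
contrary to the choice of $j$. So $e_{j+1},\dots,e_n$ form a tree on $\{v_j,\dots,v_n\}$,
with all $\tau$-values below $\tau(e)$. Consider the path from $v_k$ to $v_n$ in this tree.
Each of its interior vertices has a child, and hence lies in $V_g$. This path is a guard
for $e$.
\end{proof}

\section{Proof of the main result}

\subsection{Description of the algorithm}

By Lemma \ref{invasion}, an invasion can fail to be sealed only at its initially white
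vertices. We repair this by invading from their neighbours. Fix an enumeration of $V$ and
a vertex $x$ of any colour. Start with $A=\emptyset$ and $z=x$.

\medskip\noindent
{\bf 1.} Run the invasion from $z$, adding its vertices to $A$ one at a time. The invasion
takes no account of $A$, and may pass through vertices that are already in $A$.

\smallskip\noindent
{\bf 2.} If some vertex outside $A$ has a neighbour in $A\cap V_w$, let $z$ be the first
such vertex and return to 1. Otherwise stop.

\medskip\noindent
Let $A(x)$ be the set of all vertices ever added to $A$. Each vertex added after $x$ is
adjacent to an earlier one, so $A$ is connected at every stage.

\subsection{Correctness and termination of the algorithm}

\begin{prop}\label{explore}
Assume \eqref{key}. There are $C<\infty$ and $\rho\in(0,1)$, depending only on $D$, $p_w$
and $p_r$, such that the following hold for every vertex $x$.
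\begin{itemize}
\item[(i)] If $A(x)$ is finite, it is sealed.
\item[(ii)] $P(|A(x)|\ge n)\le C\rho^n$ for all $n\ge1$.
\item[(iii)] For each integer $L\ge1$, the event $\{|A(x)|>L\}$ depends only on the initial
colours and $\tau$-values in the subgraph induced by the ball of radius $L$ around $x$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Each invasion starts at a new vertex and consists of distinct vertices. So if $A(x)$ is
finite, every invasion stops, and so does the algorithm. By the stopping rule, no exit of
$A(x)$ has its inner end in $V_w$. An exit of $A(x)$ is also an exit of any invasion
containing its inner end, so it has a guard by Lemma \ref{invasion}.

\smallskip\noindent
(ii) List the vertices $x=x_1,x_2,\dots$ in the order in which they first enter $A$. Suppose
that $x_n$ exists, and let $W_n$ and $R_n$ be the numbers of initially white and initially
red vertices among $x_1,\dots,x_n$. Consider the invasions started up to the moment when
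$x_n$ is added. Charge each of them, except the first, to a neighbour of its starting
vertex that was in $A\cap V_w$ when it was started. A vertex other than $x$ already has a
neighbour in $A$ when it is added, so it is charged at most $D-1$ times. The vertex $x$ is
charged at most $D$ times. Hence there are at most $(D-1)W_n+2$ such invasions. They cover
$x_1,\dots,x_n$, and each contains at most one vertex of $V_r$. Thus
\begin{equation}\label{count}
R_n\le (D-1)W_n+2 .
\end{equation}

Now condition on the $\tau$-values. The colours of $x_1,\dots,x_i$ determine whether
$x_{i+1}$ exists and which vertex it is, and the colour of that vertex has not yet been
inspected. So the colours of $x_1,x_2,\dots$, continued by independent colours if the
algorithm stops, form an i.i.d.\ sequence. Let $X_i$ be $D-1$, $0$ or $-1$ according as
the $i$th colour is white, green or red. By \eqref{count} and Markov's inequality, for every
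$s>1$,
$$
P(|A(x)|\ge n)\le P(X_1+\dots+X_n\ge-2)\le s^2\varphi(s)^n ,
$$
where $\varphi(s)=p_w s^{D-1}+p_g+p_r s^{-1}$. We have $\varphi(1)=1$ and
$\varphi'(1)=(D-1)p_w-p_r<0$. Choose $s>1$ with $\varphi(s)<1$, and take $C=s^2$ and
$\rho=\varphi(s)$.

\smallskip\noindent
(iii) Each move of the algorithm uses only the colours in the current set $A$ and the
$\tau$-values of edges meeting $A$. As long as $|A|\le L$, the connected set $A$ lies within
distance $L-1$ of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{explore}, almost surely all the sets $A(x)$ are finite and sealed. We
work on this event.

\medskip\noindent
{\it Proof of part (a).} A finite set $S$ is contained in the sealed set
$A=\bigcup_{x\in S}A(x)$, which is autonomous by Lemma \ref{sealed}. So the process on $G$
is defined. By the same lemma, the green clusters of the vertices of $S$ stay inside $A$
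and are those of the process on $G[A]$. Taking for $S$ a single vertex, or the two
end-vertices of an edge, we see that the clock rule and the recolouring rules hold on $G$
because they hold on $G[A]$.

Suppose that $v$ is red at time $t$. By (P3) for $G[A(v)]$, it is then joined by an open
path to a vertex of $V_r\cap A(v)$. Two distinct vertices of $V_r$ are never joined by an
open path, since this would violate (P3) in a sealed set containing the path. This proves
(a). Since $A(v)$ is connected, it also shows that
\begin{equation}\label{far}
v\in K(w)\quad\Longrightarrow\quad w\in A(v)\quad\Longrightarrow\quad |A(v)|>\dist(v,w).
\end{equation}

\medskip\noindent
{\it Proof of part (b).} We have just seen that $C_g(v)\subset A(v)$, so the tail bound
follows from Proposition \ref{explore}(ii). If $v\in V_g$ never turned red, the finite set
$C_g(v)$ would be its green cluster at all large times. Since $G$ is infinite and
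connected, this set has an exit. That exit would eventually open and enlarge the cluster,
which is impossible.

\medskip\noindent
{\it Proof of part (c).} The limit defining the process does not depend on how $H$
increases to $G$, so its law is invariant under the automorphisms of $G$. We may therefore
take $w$ to be the identity $o$ of the group. Translation by $v^{-1}$ gives
$P(v\in K(o))=P(o\in K(v^{-1}))$ and $\dist(o,v)=\dist(o,v^{-1})$. If $K(o)$ has diameter
at least $2m$, it contains a vertex at distance at least $m$ from $o$. The probability of
this is at most
$$
\sum_{v:\,\dist(o,v)\ge m}P(v\in K(o))
=\sum_{u:\,\dist(o,u)\ge m}P(o\in K(u))
\le P(|A(o)|>m)\le C\rho^m .
$$
Here we used \eqref{far} and the fact that, by (a), the events $\{o\in K(u)\}$ are
disjoint.

\medskip\noindent
{\it Proof of part (d).} We may take $w=0$. Tile $\Z^d$ by the cubes
$Q_j=Lj+\{0,\dots,L-1\}^d$, $j\in\Z^d$, and call $j$ {\it bad} if $|A(v)|>L$ for some
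$v\in Q_j$. By Proposition \ref{explore}(ii) this has probability at most
$\ep:=CL^d\rho^L$. Fix $L$ so large that $(2d)^2\ep^{1/3^d}\le 1/2$. By Proposition
\ref{explore}(iii), whether $j$ is bad is decided inside the union of the cubes $Q_i$ with
$\|i-j\|_\infty\le1$. Hence distinct indices that are congruent modulo $3$ in every
coordinate are bad independently.

The set $K(0)$, if not empty, is connected and contains $0$. The same is then true of
$J=\{j:\,Q_j\cap K(0)\ne\emptyset\}$. By \eqref{far}, every $j\in J$ with
$\|j\|_\infty\ge2$ is bad. So if $|K(0)|\ge kL^d$, there is a connected set of $k$ indices,
containing $0$, in which every $j$ with $\|j\|_\infty\ge2$ is bad.

There are at most $(2d)^{2k}$ connected sets of size $k$ containing $0$, since each is the
range of a walk of $2(k-1)$ steps from $0$ around a spanning tree. Each of them contains at
least $(k-3^d)/3^d$ mutually congruent indices with $\|j\|_\infty\ge2$. Therefore
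$$
P\left(|K(0)|\ge kL^d\right)\le(2d)^{2k}\,\ep^{\,k/3^d-1}\le\ep^{-1}2^{-k},\qquad k\ge1 .
$$
This proves (d), and with it Theorem \ref{main}. \hfill$\Box$

\medskip\noindent
{\bf Remark:} Two variants in Subsection 1.4 of \cite{BPSV} are covered by the same proof.
In variant (i) the $\tau$-values have an arbitrary continuous law on $(0,\infty)$. In
variant (ii) an edge $e$ opens once one and the same end-vertex has been green for a time
$\tau(e)$. The sets $A(x)$ do not involve the opening rule, and the bound in Proposition
\ref{explore}(ii) was proved conditionally on the $\tau$-values. Of the opening rule we used
only (P1), that an edge with a permanently green end-vertex eventually opens, and that the
opening time of $e$ is determined by $\tau(e)$ and the colour histories of its
end-vertices. All of this holds in both variants. Simultaneous openings in a finite graph
still have probability zero. Indeed, until $e$ opens the process agrees with the one in
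which $e$ is deleted, and given the latter only finitely many values of $\tau(e)$ produce a
tie.

\end{document}
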